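\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\San}{S_r^{\mathrm{an}}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Real tropicalization via a distance function]{Real tropicalization of semialgebraic sets\\ via a distance function}
\author{Claude}
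\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14P10, secondary 14T10, 14G22}

\begin{abstract}
Let $S$ be a semialgebraic set over a real closed field with a compatible
non-archimedean absolute value. The fundamental theorem of Jell, Scheiderer
and Yu gives four descriptions of the real tropicalization of $S$, one of them
by finitely many tropicalized inequalities in each orthant. We give a short
proof that uses only textbook semialgebraic geometry. We observe that the
distance to the tropicalization is the logarithm of the absolute value of a
semialgebraic function, and we deduce closedness, polyhedrality and the finite
description from this. The proof also shows that one inequality in each
orthant is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a subvariety of affine space over an algebraically closed field
with a nontrivial non-archimedean absolute value. One can tropicalize $V$
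through its points, its Berkovich analytification, or its equations. By the
fundamental theorem of tropical geometry the results are the same
\cite{EKL,MS}, and by a theorem of Payne the analytification can be recovered
as a limit of tropicalizations~\cite{Pay}.

Now let $K$ be a real closed field whose order is compatible with a
non-archimedean absolute value, and let $S\subset K^n$ be semialgebraic. Jell,
Scheiderer and Yu \cite{JSY} study $S$ by means of the map
\[
\trop_r\colon K^n\to\R^n,\quad
a\mapsto\bigl(\sgn(a_1)|a_1|,\dots,\sgn(a_n)|a_n|\bigr)
\]
and of a space $\San$, the real analytification. Their fundamental theorem
\cite[Theorem~6.9]{JSY} describes $\trop_r(\San)$ by the points of $S$ over
extension fields, and also by finitely many tropicalized inequalities in each
orthant. Their proof has three substantial ingredients:
\begin{enumerate}
\item
a strong density theorem \cite[Theorem~6.2]{JSY}, obtained from the
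Baer--Krull theorem and real spectra of residue fields, or alternatively from
quantifier elimination for real closed valued fields~\cite{CD};
\item
the topology of the analytification, namely the properness of $\trop_r$ and
an embedding into the real spectrum \cite[Lemma~3.7, Theorem~3.17]{JSY}, the
latter proved with Nagata compactification and Berkovich theory;
\item
the polyhedrality of tropicalized semialgebraic sets, which Allamigeon,
Gaubert and Skomra derive from Denef--Pas quantifier elimination
\cite[\S\S3--4]{AGS}.
\end{enumerate}
Polyhedrality had been proved earlier for logarithmic limit sets by
Alessandrini, with o-minimal methods~\cite{Ale}. Recently Baldi and Telek
\cite{BT} extended the fundamental theorem to polynomially bounded o-minimal
structures, combining the ideas of \cite{JSY} with $T$-convexity and the
o-minimal spectrum. Cubides Kovacsics, Vicar\'ia and Ye \cite{CVY} prove limit
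and density theorems for other residue fields using hyperfields and definable
types.

The aim of this paper is to prove the theorem of Jell, Scheiderer and Yu
without any of (1)--(3). We prove all of it (Theorem~\ref{thm:fund}),
including the finiteness statement, the case of trivially valued $K$, and the
statement about closed sets. Beyond the basic algebra of ordered fields, we
use only the Tarski--Seidenberg theorem and the semialgebraic extreme value
theorem. Neither of these mentions an absolute value.

Here is the idea. For $S$ in the positive orthant, consider the semialgebraic
function
\[
d(a)\>=\>\inf_{x\in S}\ \sum_{i=1}^n\Bigl(\frac{x_i}{a_i}+\frac{a_i}{x_i}\Bigr).
\]
In logarithmic coordinates, $\log|d(a)|$ is the distance from the
tropicalization of $a$ to that of $S$. Any $x$ that comes within a factor $2$
of the infimum realizes this distance exactly, since $|2|=1$. This replaces
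(1) and (2). Moreover $d$ satisfies a polynomial equation, which forces the
distance to be piecewise affine. This replaces (3), and the affine pieces are
the monomials of the required inequalities.

Several of the devices are borrowed. Applying Tarski--Seidenberg to an infimum
and reading its size off an algebraic equation goes back to
H\"ormander~\cite{Hor}. Lemma~\ref{lem:affine} uses the easy direction of
Kapranov's theorem~\cite{EKL}. The argument along a segment in
Lemma~\ref{lem:separate} is of the kind used for max-min representations of
piecewise linear functions~\cite{Ovc}. The choice of constant terms in
Proposition~\ref{prop:finite} is a variant of the lifting argument in
\cite[Lemma~6.8]{JSY}. We prove each of these steps in the form needed.

In \S\ref{sec:background} we fix notation and state the two results that we
quote. In \S\ref{sec:an} we recall the real analytification and tropical
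inequalities. The function $d$ is studied in \S\ref{sec:distance}, and the
fundamental theorem is deduced in \S\ref{sec:fund}. For completeness we also
include the limit theorem of \cite{JSY} there (Theorem~\ref{thm:limit}). Its
proof is formal, and we claim nothing new for it.

\section{Background}
\label{sec:background}

By an \emph{ordered valued field} we mean an ordered field $E$ with a
non-archimedean absolute value $E\to\R_{\ge0}$, possibly trivial, such that
$0\le a\le b$ implies $|a|\le|b|$. Extensions of such fields are to respect
both structures. Together with the ultrametric inequality, this condition
gives
\begin{equation}\label{eq:max}
|a_1+\dots+a_m|\>=\>\max_i|a_i|\qquad\text{for }a_1,\dots,a_m\ge0.
\end{equation}
In particular, positive integers have absolute value $1$. The map
$a\mapsto|a|^{\sgn}:=\sgn(a)|a|$ is multiplicative and weakly increasing.
Applying it to each coordinate defines $\trop_r\colon E^n\to\R^n$. The usual
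absolute value of a real number will be called its \emph{modulus}.

Throughout, $K\subset L\subset M$ are real closed ordered valued fields. The
absolute value may be trivial on $K$, it is nontrivial on $L$, and
$|M|=\R_{\ge0}$. Note that $L=M$ is allowed. The group $\log|L^*|$ is nonzero
and divisible, hence dense in $\R$. We put $\Gamma=\log|K^*|$ and
$A=K[X_1,\dots,X_n]$.

A set $S\subset K^n$ is \emph{semialgebraic} if it is described by a boolean
combination of sign conditions on finitely many elements of $A$. The same
description defines a set $S_R\subset R^n$ for each real closed field $R$
containing $K$. Topological terms in $R^n$ refer to the order topology. For
$\sigma\in\{-1,0,1\}^n$ we write $S^\sigma$ and $\R^\sigma$ for the sets of
points of $S$ and of $\R^n$ with sign vector $\sigma$.

\begin{thm}[{Tarski--Seidenberg, \cite[\S5.2]{BCR}}]\label{thm:TS}
Let $R_0\subset R$ be real closed fields, and consider first-order formulas in
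the language of ordered fields with parameters in $R_0$.
\begin{itemize}
\item[(a)]
A subset of $R^m$ defined by such a formula is described by a boolean
combination of sign conditions on finitely many polynomials over $R_0$.
\item[(b)]
Such a formula without free variables holds in $R_0$ if and only if it holds
in $R$.
\end{itemize}
\end{thm}

We refer to (b) as \emph{transfer}. It shows, for example, that $S_R$ depends
only on $S$ and $R$.

\begin{thm}[{\cite[Theorem~2.5.8]{BCR}}]\label{thm:min}
Over a real closed field, a polynomial attains a minimum on every nonempty
closed and bounded semialgebraic set.
\end{thm}

A semialgebraic subset of a real closed field is a finite union of points and
intervals. If it is nonempty and bounded below, it therefore has an infimum in
the field.

\begin{lem}\label{lem:inf}
Let $B\subset L_{\ge0}$ be nonempty and semialgebraic, and let $c=\inf B$.
Then $|c|=\inf_{b\in B}|b|$. If $c>0$, then $|c|=|b|$ for some $b\in B$.
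\end{lem}

\begin{proof}
We have $|c|\le|b|$ for all $b\in B$. If $c>0$, there is $b\in B$ with $b<2c$,
and then $|b|\le|2c|=|c|$. If $c=0$, then $B$ has an element below any given
$\varepsilon\in L_{>0}$, and $|\varepsilon|$ can be chosen arbitrarily small.
\end{proof}

\section{The Real Analytification and Tropical Inequalities}
\label{sec:an}

The notions in this section are those of \cite[\S\S3--5]{JSY}.

\subsection{Signed Seminorms}

\begin{dfn}\label{dfn:an}
A \emph{signed seminorm} is a multiplicative map $x\colon A\to\R$ such that
$x(c)=|c|^{\sgn}$ for $c\in K$ and
\[
\min(x(f),x(g))\>\le\>x(f+g)\>\le\>\max(x(f),x(g))\qquad(f,g\in A).
\]
For semialgebraic $S\subset K^n$, the \emph{real analytification} $\San$
consists of those $x$ for which the signs of the numbers $x(f)$ satisfy the
description of $S$. It carries the topology of pointwise convergence, and we
put $\trop_r(x)=(x(X_1),\dots,x(X_n))$.
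\end{dfn}

\begin{lem}\label{lem:points}
The signed seminorms are exactly the maps $x_a\colon f\mapsto|f(a)|^{\sgn}$,
where $a\in E^n$ for an ordered valued field $E$ extending $K$. If $R$ is the
real closure of $E$, then $x_a\in\San$ if and only if $a\in S_R$.
\end{lem}

\begin{proof}
If $b\le c$ in $E$, then $2b\le b+c\le2c$, so
$|b|^{\sgn}\le|b+c|^{\sgn}\le|c|^{\sgn}$. Hence $x_a$ is a signed seminorm.

Conversely, let $x$ be a signed seminorm. Then $x(-f)=-x(f)$, the set
$\mathfrak p=\{x=0\}$ is a prime ideal, and $\{x\ge0\}$ is closed under sums
and products. So the sign of $x$ defines an order on the fraction field $E$ of
$A/\mathfrak p$. The modulus of $x$ is multiplicative and ultrametric with
kernel $\mathfrak p$, so it defines an absolute value on $E$. If $0\le f\le g$
in $A/\mathfrak p$, then $x(f)\le\max(x(g),x(f-g))=x(g)$. Clearing
denominators, we see that $E$ is an ordered valued field. We have $x=x_a$,
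where $a$ is the image of $(X_1,\dots,X_n)$. The last assertion holds because
$x_a(f)$ and $f(a)$ have the same sign.
\end{proof}

Thus signed seminorms correspond to the triples (prime ideal, absolute value,
order) of \cite[Definition~3.1]{JSY}. By transfer, $\San$ does not depend on
the description of $S$, and its points annihilate every polynomial that
vanishes on $S$. So one gets the same space by working in the Zariski closure
of $S$.

\subsection{Tropical Inequalities}

Let $f=\sum c_\alpha X^\alpha\in A$ and $z\in\R^n$. We call the real numbers
$|c_\alpha|^{\sgn}z^\alpha$ the \emph{terms of $\trop(f)$ at $z$}.

\begin{dfn}\label{dfn:ineq}
The point $z$ belongs to $\{\trop(f)\ge0\}$ unless $\trop(f)$ has a negative
term at $z$ whose modulus exceeds all positive terms.
\end{dfn}

Equivalently, the sum of the terms in the real tropical hyperfield contains a
nonnegative number, which is how the condition is phrased in
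\cite[\S5.2]{JSY}. For $z\in\R_{>0}^n$ the definition also makes sense for
Laurent polynomials, and it is unchanged when $f$ is multiplied by a monomial
$X^\beta$.

\begin{lem}\label{lem:easy}
Let $E$ be an ordered valued field extending $K$. If $a\in E^n$ and
$f(a)\ge0$, then $\trop_r(a)\in\{\trop(f)\ge0\}$.
\end{lem}

\begin{proof}
Write $f(a)=p-q$, where $p$ collects the positive summands $c_\alpha a^\alpha$
and $-q$ the negative ones. Then $0\le q\le p$, so $|q|\le|p|$. Now apply
\eqref{eq:max} to $p$ and $q$.
\end{proof}

\section{The Distance to the Tropicalization}
\label{sec:distance}

In this section $n\ge1$, and $S\subset K_{>0}^n$ is nonempty and
semialgebraic. For $a\in L_{>0}^n$ write
$\Log(a)=(\log|a_1|,\dots,\log|a_n|)$. With $\|\cdot\|$ the maximum norm on
$\R^n$, put
\[
T=\overline{\Log(S_L)}\subset\R^n,\qquad
\delta(w)=\inf_{u\in T}\|w-u\|\quad(w\in\R^n).
\]
The function $\delta$ is continuous, and its zero set is $T$.

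\subsection{Density}

For $a,x\in L_{>0}^n$ let
\[
\rho(a,x)=\sum_{i=1}^n\Bigl(\frac{x_i}{a_i}+\frac{a_i}{x_i}\Bigr),\qquad
d(a)=\inf_{x\in S_L}\rho(a,x).
\]
The set $\rho(a,S_L)$ is semialgebraic by Theorem~\ref{thm:TS}(a), and
$\rho\ge2$. So $d(a)$ exists in $L$, and $d(a)\ge2$.

\begin{prop}\label{prop:distance}
Let $a\in L_{>0}^n$ and $w=\Log(a)$. Then $\delta(w)=\log|d(a)|$, and there is
$x\in S_L$ with $\delta(w)=\|w-\Log(x)\|$.
\end{prop}

\begin{proof}
By \eqref{eq:max} we have $\log|\rho(a,x)|=\|w-\Log(x)\|$. Apply
Lemma~\ref{lem:inf} to $\rho(a,S_L)$.
\end{proof}

\begin{cor}\label{cor:closed}
The set $\Log(S_M)$ is closed in $\R^n$.
\end{cor}

\begin{proof}
Take $L=M$. Every $w\in T$ has the form $\Log(a)$ and satisfies $\delta(w)=0$.
So $w=\Log(x)$ for some $x\in S_M$.
\end{proof}

\subsection{Piecewise Linearity}

A function on $\R^n$ is \emph{integral $\Gamma$-affine} if it has the form
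$w\mapsto\alpha\cdot w+\gamma$ with $\alpha\in\Z^n$ and $\gamma\in\Gamma$.

\begin{lem}\label{lem:affine}
The space $\R^n$ is covered by finitely many sets $\{\ell+k\delta=0\}$, where
$\ell$ is integral $\Gamma$-affine and $k$ is a positive integer.
\end{lem}

\begin{proof}
The graph of $d$ is defined by a formula with parameters in $K$. By
Theorem~\ref{thm:TS}(a) it is described by sign conditions on finitely many
nonzero polynomials in $K[X_1,\dots,X_n,Y]$. At each point $(a,d(a))$ one of
them vanishes, for otherwise the graph would contain $(a,y)$ for all $y$ near
$d(a)$. Their product
\[
P=\sum c_{\alpha,i}X^\alpha Y^i\ne0
\]
therefore satisfies $P(a,d(a))=0$ for all $a\in L_{>0}^n$.

Let $w=\Log(a)$. The terms of $P$ are nonzero at $(a,d(a))$ and add up to
zero, so two of them have the same absolute value. Let their exponents be
$(\alpha,i)\ne(\beta,j)$, with $i\ge j$. By Proposition~\ref{prop:distance},
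\[
\log|c_{\alpha,i}/c_{\beta,j}|+(\alpha-\beta)\cdot w+(i-j)\,\delta(w)=0.
\]
These equations, one for each pair of terms, define finitely many closed
subsets of $\R^n$. They cover the dense set $\Log(L_{>0}^n)$, so they cover
$\R^n$. Those with $i=j$ are hyperplanes, since then $\alpha\ne\beta$. The
union of those with $i>j$ is therefore dense, and being closed it is $\R^n$.
\end{proof}

\begin{example}
Let $S=\{x\in K_{>0}^2:x_1x_2=1\}$. Then $d(a)=2(1+a_1a_2)/\sqrt{a_1a_2}$, and
$X_1X_2Y^2-4(1+X_1X_2)^2$ vanishes on the graph of $d$. We find
$2\delta(w)=\max(w_1+w_2,-w_1-w_2)$, so $T$ is the line $w_1+w_2=0$.
\end{example}

\begin{lem}\label{lem:separate}
There is a finite set $\Lambda$ of nonconstant integral $\Gamma$-affine
functions such that, for all $w\notin T$ and $u\in T$, some $\ell\in\Lambda$
satisfies $\ell(w)<0\le\ell(u)$.
\end{lem}

\begin{proof}
Let $\Lambda$ consist of the nonconstant functions $\ell$ occurring in
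Lemma~\ref{lem:affine}. Let $v$ be the first point of the closed set $T$ on
the segment from $w$ to $u$. One of the finitely many sets
$\{\ell+k\delta=0\}$ contains a sequence of points of $[w,v)$ converging to
$v$. At these points $\delta>0$, so $\ell<0$. By continuity,
$\ell(v)=-k\delta(v)=0$. Hence the affine function $\ell$ is strictly
increasing along the segment. So $\ell\in\Lambda$ and $\ell(w)<0\le\ell(u)$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:separate},
\[
T\>=\>\bigcap_{w\notin T}\ \bigcup_{\ell\in\Lambda,\ \ell(w)<0}\{\ell\ge0\},
\]
and only finitely many different unions occur. So $T$ is a finite union of
closed integral $\Gamma$-affine polyhedra. This recovers the polyhedrality
theorem of \cite{AGS} for value groups contained in $\R$.
\end{rem}

\subsection{Finitely Many Inequalities}

\begin{prop}\label{prop:finite}
There are finitely many polynomials $f\in A$, each nonnegative on $S$, such
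that every $z\in\R_{>0}^n$ with $\log z\notin T$ lies outside one of the sets
$\{\trop(f)\ge0\}$.
\end{prop}

\begin{proof}
For $\ell\in\Lambda$ write $\ell(w)=\alpha\cdot w+\log|b|$ with $b\in K_{>0}$,
and let $m_\ell=bX^\alpha$. For each nonempty subset $J\subset\Lambda$ put
\[
g_J=\sum_{\ell\in J}m_\ell,\qquad
c_J=\inf_{x\in S}g_J(x)\in K_{\ge0},\qquad
f_J=g_J-c_J.
\]
The Laurent polynomial $f_J$ is nonnegative on $S$. By transfer, $c_J$ is also
the infimum of $g_J$ on $S_L$.

Suppose $w=\log z\notin T$, and take $J=\{\ell\in\Lambda:\ell(w)<0\}$. For each
$x\in S_L$, Lemma~\ref{lem:separate} with $u=\Log(x)$ gives $\ell\in J$ with
$|m_\ell(x)|\ge1$. So $J$ is nonempty, and $|g_J(x)|\ge1$ by \eqref{eq:max}.
Lemma~\ref{lem:inf} now gives $|c_J|\ge1$. As $g_J$ has no constant term, the
constant term of $\trop(f_J)$ is $-|c_J|\le-1$. Every other term at $z$ equals
$e^{\ell(w)}<1$ for some $\ell\in J$; by \eqref{eq:max}, this remains true
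when several $m_\ell$ have the same exponent. Thus
$z\notin\{\trop(f_J)\ge0\}$. Multiplying each $f_J$ by a suitable monomial
$X^\beta$, we obtain the desired elements of $A$.
\end{proof}

\section{The Fundamental Theorem and the Limit Theorem}
\label{sec:fund}

\subsection{Fundamental Theorem}

We can now prove \cite[Theorem~6.9]{JSY}. The fields $K\subset L\subset M$ are
as in \S\ref{sec:background}.

\begin{thm}[Jell--Scheiderer--Yu]\label{thm:fund}
For every semialgebraic set $S\subset K^n$, these four sets are equal:
\begin{enumerate}
\item
the image $\trop_r(\San)$ of the real analytification;
\item
the image $\trop_r(S_M)$ of the points over $M$;
\item
the set cut out, orthant by orthant, by the inequalities over $K$ valid on $S$,
\[
\bigcup_{\sigma\in\{-1,0,1\}^n}\Biggl(\R^\sigma\cap
\bigcap_{\substack{f\in A\\ f\ge0\text{ on }S^\sigma}}\{\trop(f)\ge0\}\Biggr);
\]
\item
the closure, orthant by orthant, of the image of the points over $L$,
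\[
\bigcup_{\sigma\in\{-1,0,1\}^n}\Bigl(\R^\sigma\cap\overline{\trop_r(S^\sigma_L)}\Bigr).
\]
\end{enumerate}
In \textup{(3)}, finitely many $f$ suffice for each $\sigma$. When $S$ is
closed, the four sets also equal the closure of $\trop_r(S_L)$ in $\R^n$.
\end{thm}

\begin{proof}
\underline{$(2)\subset(1)$:} For $a\in S_M$ we have $x_a\in\San$ by
Lemma~\ref{lem:points}, and $\trop_r(x_a)=\trop_r(a)$.

\smallskip
\underline{$(1)\subset(3)$:} Write a point of $\San$ as $x_a$, with $E$ and $R$
as in Lemma~\ref{lem:points}, and let $\sigma$ be the sign vector of $a$. Then
$a\in S^\sigma_R$. If $f\ge0$ on $S^\sigma$, then $f(a)\ge0$ by transfer, and
Lemma~\ref{lem:easy} applies.

\smallskip
The two remaining inclusions can be checked in one orthant $\R^\sigma$ at a
time. If $S^\sigma$ is empty, then none of the four sets meets $\R^\sigma$, and
in (3) the polynomial $f=-1$ suffices. If $\sigma=0$ and $S^\sigma$ is
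nonempty, then all four sets contain $\R^\sigma=\{0\}$, and $f=1$ suffices. In
the other cases we use the $\sigma_iX_i$ with $\sigma_i\ne0$ as coordinates on
the orthant. This commutes with $\trop_r$ and with extension of the field, and
a polynomial in the new coordinates is a polynomial in the old ones with the
same terms. So we may assume that $\sigma=(1,\dots,1)$ and that $S=S^\sigma$
is as in \S\ref{sec:distance}. The set (4) is then $\exp(T)$.

\smallskip
\underline{$(3)\subset(4)$:} This is Proposition~\ref{prop:finite}. It gives
the inclusion even when the intersection in (3) is restricted to finitely many
$f$, so the finiteness statement will follow as well.

\smallskip
\underline{$(4)\subset(2)$:} The set $\Log(S_M)$ contains $\Log(S_L)$ and is
closed by Corollary~\ref{cor:closed}. So it contains $T$.

\smallskip
Finally, let $S\subset K^n$ be any closed semialgebraic set. The set (4) lies
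between $\trop_r(S_L)$ and its closure, so it is enough to show that
$\trop_r(S_M)$ is closed. Let $z$ be in its closure, let $\sigma$ be the sign
vector of $z$, and choose $a\in M^n$ with $\trop_r(a)=z$. For $c\in M_{>0}$
with $|c|>1$, let
\[
B=\bigl\{x\in S_M:\ c^{-1}\le x_i/a_i\le c\text{ if }\sigma_i\ne0,\ \
-1\le x_i\le1\text{ if }\sigma_i=0\bigr\}.
\]
This set is bounded, and it is closed because $S_M$ is closed by transfer. It
contains every $x\in S_M$ for which $\trop_r(x)$ is close enough to $z$. Hence
$B$ is nonempty, and $q(x)=\sum_{\sigma_i=0}x_i^2$ takes values of arbitrarily
small absolute value on $B$. The minimum of $q$ on $B$, which exists by
Theorem~\ref{thm:min}, is therefore $0$. A point $x$ attaining it lies in
$S_M^\sigma$, and $|c|^{-1}\le|x_i|/|a_i|\le|c|$ whenever $\sigma_i\ne0$.
Letting $|c|$ tend to $1$, we get
$z\in\R^\sigma\cap\overline{\trop_r(S_M^\sigma)}$. The inclusion
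$(4)\subset(2)$ for $L=M$ now gives $z\in\trop_r(S_M)$.
\end{proof}

The inequalities in each orthant can be merged.

\begin{cor}
In Theorem~\textup{\ref{thm:fund}(3)}, one polynomial $f$ suffices for each
$\sigma$.
\end{cor}

\begin{proof}
As above, we reduce to the setting of \S\ref{sec:distance}. Let $g_J$ and $c_J$
be as in the proof of Proposition~\ref{prop:finite}, and let $N$ be the number
of sets $J$. The Laurent polynomials
\[
g=\prod_Jg_J,\qquad h=g\cdot\sum_J\frac{c_J}{g_J}
\]
have nonnegative coefficients, and $f=Ng-h$ is nonnegative on $S$. Let
$z\in\R_{>0}^n$ with $\log z\notin T$, and write $z=\trop_r(a)$ with
$a\in M_{>0}^n$. That proof gives a set $J$ with $|g_J(a)|<1\le|c_J|$, so
$|h(a)|>|g(a)|$. By \eqref{eq:max}, $\trop(f)$ has a term equal to $-|h(a)|$ at
$z$, while its positive terms are at most $|g(a)|$. So
$z\notin\{\trop(f)\ge0\}$. It remains to multiply $f$ by a monomial to clear
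denominators.
\end{proof}

\subsection{Limit Theorem}

For a finite sequence $\scrF=(f_1,\dots,f_m)$ in $A$, put
\[
\Trop_{r,\scrF}(S)=\{(x(f_1),\dots,x(f_m)):x\in\San\}\subset\R^m.
\]
Whenever $\scrF=(f'_{\tau(1)},\dots,f'_{\tau(m)})$ arises from a sequence
$\scrF'$ by a map $\tau$ of index sets, selecting coordinates by $\tau$ maps
$\Trop_{r,\scrF'}(S)$ to $\Trop_{r,\scrF}(S)$. The limit below is taken along
these maps. The statement is \cite[Theorem~6.14]{JSY}, and the argument is the
one given there, which follows~\cite{Pay}.

\begin{thm}[Jell--Scheiderer--Yu]\label{thm:limit}
For every semialgebraic set $S\subset K^n$, evaluation defines a homeomorphism
from $\San$ onto $\varprojlim_{\scrF}\Trop_{r,\scrF}(S)$.
\end{thm}

\begin{proof}
Given a point $(z_\scrF)$ of the limit, define $x\colon A\to\R$ by
$x(f)=z_{(f)}$. Compatibility forces $z_\scrF=(x(f_1),\dots,x(f_m))$. This
identifies the limit with the space of functions $A\to\R$ that agree on each
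finite subset of $A$ with some element of $\San$, under the topology of
pointwise convergence. Each condition in Definition~\ref{dfn:an}, including
the description of $S$, involves only finitely many values of $x$. So these
functions are exactly the elements of $\San$.
\end{proof}

\begin{thebibliography}{AGS20}

\bibitem[Ale13]{Ale}
D.~Alessandrini, \emph{Logarithmic limit sets of real semi-algebraic sets},
Adv. Geom. \textbf{13} (2013), 155--190.

\bibitem[AGS20]{AGS}
X.~Allamigeon, S.~Gaubert, and M.~Skomra, \emph{Tropical spectrahedra},
Discrete Comput. Geom. \textbf{63} (2020), 507--548.

\bibitem[BT26]{BT}
L.~Baldi and M.~L. Telek, \emph{A note on o-minimal tropicalizations},
preprint (2026), arXiv:2606.14523.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[CD83]{CD}
G.~Cherlin and M.~A. Dickmann, \emph{Real closed rings II. Model theory},
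Ann. Pure Appl. Logic \textbf{25} (1983), 213--231.

\bibitem[CVY26]{CVY}
P.~Cubides Kovacsics, M.~Vicar\'ia, and J.~Ye, \emph{Analytification and
tropicalization via hyperfields and definable types}, preprint (2026),
arXiv:2610.30762.

\bibitem[EKL06]{EKL}
M.~Einsiedler, M.~Kapranov, and D.~Lind, \emph{Non-archimedean amoebas and
tropical varieties}, J. Reine Angew. Math. \textbf{601} (2006), 139--157.

\bibitem[H\"or58]{Hor}
L.~H\"ormander, \emph{On the division of distributions by polynomials},
Ark. Mat. \textbf{3} (1958), 555--568.

\bibitem[JSY22]{JSY}
P.~Jell, C.~Scheiderer, and J.~Yu, \emph{Real tropicalization and
analytification of semialgebraic sets}, Int. Math. Res. Not. IMRN (2022),
no.~2, 928--958, arXiv:1810.05132.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry},
Grad. Stud. Math., vol.~161, Amer. Math. Soc., 2015.

\bibitem[Ovc02]{Ovc}
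S.~Ovchinnikov, \emph{Max-min representation of piecewise linear functions},
Beitr\"age Algebra Geom. \textbf{43} (2002), 297--302.

\bibitem[Pay09]{Pay}
S.~Payne, \emph{Analytification is the limit of all tropicalizations},
Math. Res. Lett. \textbf{16} (2009), 543--556.

\end{thebibliography}

\end{document}
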